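# Sums of Beatty primes from the classical Goldbach asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks, Güloğlu and Nevans found the asymptotic number of representations of an integer as a sum of $\kappa$ primes from a Beatty sequence, and determined when such representations exist. We give a short deduction of their theorem, with the same error terms, from the classical formulae for unrestricted primes. The deduction needs no exponential sum estimate, no dissection into arcs and no smoothing. A brief complement removes the finite type hypothesis from the existence statement.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=e^{2\pi ix}$. For real $\alpha>1$ and $\beta$, put
$$\mathcal B=\{n\in\mathbb N: n=\lfloor \alpha m+\beta\rfloor\text{ for some }m\in\mathbb Z\},\qquad \gamma=1/\alpha,\qquad \delta=\gamma(1-\beta).$$
Let $\psi$ be the indicator function of the arc $(0,\gamma]\subset\mathbb T$, and let $\psi^{(\kappa)}$ be its $\kappa$-fold convolution on $\mathbb T$. The condition $n\le\alpha m+\beta<n+1$ is equivalent to $0<\gamma n+\delta-m\le\gamma$. Hence the indicator function of $\mathcal B$ in $\mathbb N$ is $\psi(\gamma n+\delta)$.

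For $\kappa\ge2$ put
$$R_\kappa(N)=\sum_{n_1+\dots+n_\kappa=N}\Lambda(n_1)\cdots\Lambda(n_\kappa),$$
where $\Lambda$ is the von Mangoldt function. Let $\mathcal G_\kappa(N)$ be the same sum restricted to $n_1,\dots,n_\kappa\in\mathcal B$. The singular series is
$$\mathfrak S_\kappa(N)=\prod_{p\mid N}\Bigl(1+\frac{(-1)^\kappa}{(p-1)^{\kappa-1}}\Bigr)\prod_{p\nmid N}\Bigl(1+\frac{(-1)^{\kappa+1}}{(p-1)^{\kappa}}\Bigr).$$
An irrational $\alpha$ has *finite type* if, for some $\tau\ge1$, we have $|\alpha-a/q|\gg q^{-\tau}$ for all $a\in\mathbb Z$ and $q\in\mathbb N$.

**Theorem 1** (Banks–Güloğlu–Nevans [1, Theorems 1–3]). *Let $\alpha>1$ be irrational and of finite type, and let $\beta\in\mathbb R$.*

*(a) For every $C>0$, the formula*
$$\mathcal G_\kappa(N)=\psi^{(\kappa)}(\gamma N+\kappa\delta)\,\mathfrak S_\kappa(N)\frac{N^{\kappa-1}}{(\kappa-1)!}+O\Bigl(\frac{N^{\kappa-1}}{(\log N)^{C}}\Bigr)\tag{1}$$
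*holds for all $N\ge2$ when $\kappa\ge3$. When $\kappa=2$ it holds for all but $O(X(\log X)^{-C})$ integers $N\le X$. The implied constants depend only on $\alpha,\kappa,C$.*

*(b) Almost all even numbers are sums of two primes from $\mathcal B$ if and only if $\alpha<2$. For $\kappa\ge3$, every sufficiently large $N\equiv\kappa\pmod 2$ is a sum of $\kappa$ primes from $\mathcal B$ if and only if $\alpha<\kappa$.*

### Earlier proofs

The proof in [1] reworks the treatment of Goldbach's problem with the Beatty condition inserted. It uses a smoothing of $\psi$, a decomposition $\Lambda=\Lambda^\sharp+\Lambda^\flat$, the Siegel–Walfisz theorem, the Balog–Perelli estimate, continued fractions, and an induction on $\kappa$ involving singular series identities.

The simplest method I know of is Kumchev's [8]. He treats primes from Beatty sequences with different $\alpha$'s, and his argument adapts to a single $\alpha$ on keeping the diagonal terms. Gritsenko and Motkina [6] outline such an argument for $\kappa=3$ and quadratic irrationals.

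These authors quote the classical asymptotics for $R_\kappa$. They then smooth $\psi$, expand in a $\kappa$-fold Fourier series, and truncate it. Each remaining term is bounded by a second application of the circle method. Vinogradov's exponential sum estimate is used on the minor arcs, and again on the major arcs after constructing rational approximations to shifted points.

### What is new

We quote the same classical asymptotics and no other theorem about primes. Those asymptotics are deep, but we show that the Beatty restriction requires nothing from their proofs. There are three steps.

1. The *statement* of the three primes theorem says that the cube of $f(z)=\sum\Lambda(n)z^n$ is essentially a sum of poles at roots of unity. An irrational rotation $\zeta$ moves these poles off one another, so $f(z)f(\zeta z)$ is small.
2. By Parseval's identity, the numbers $\gamma p$ with $p+p'=N$ are then equidistributed modulo 1 for almost all even $N$. This gives the case $\kappa=2$.
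3. Consequently, sliding two of the $\kappa$ Beatty conditions in opposite directions hardly changes the count. Averaging over all slides gives the case $\kappa\ge3$.

The smallness of the product in step 1 is also the key fact in [6, 8]. Its derivation here is new, and so is the passage from it to Theorem 1. Step 1 replaces the arc dissection, the exponential sum estimate and the rational approximations. Steps 2 and 3 replace the smoothing, the multiple Fourier series and its truncation. As a by-product, the exceptional set for $\kappa=2$ is independent of $\beta$.

Bhowmik and Ruzsa [2] earlier extracted information about $f$ from Goldbach asymptotics, using $f^2$ near $z=1$ for a different purpose. A special case of the invariance in step 3 is noted at the end of [1] as a consequence of the theorem.

## 2. What we quote

Every estimate containing $A$ holds for each fixed $A>0$, so fixed powers of logarithms can be absorbed. Implied constants depend at most on $\alpha,\kappa,A,C$.

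We use Vinogradov's formula
$$R_\kappa(N)=\mathfrak S_\kappa(N)\frac{N^{\kappa-1}}{(\kappa-1)!}+O\Bigl(\frac{N^{\kappa-1}}{(\log N)^{A}}\Bigr)\qquad(\kappa\ge3,\ N\ge2),\tag{V}$$
and the theorem of Chudakov, van der Corput and Estermann,
$$\sum_{N\le X}\bigl|R_2(N)-\mathfrak S_2(N)N\bigr|^2\ll X^3(\log X)^{-A}\qquad(X\ge2).\tag{E}$$
See [4, Ch. 26] and [10, Theorems 3.4 and 3.7], and [7] for $\kappa\ge4$. It does not matter whether proper prime powers are counted. There are $O(\sqrt N)$ of them up to $N$, so the terms of $R_\kappa(N)$ involving one contribute
$$O\bigl(N^{\kappa-3/2}(\log N)^\kappa\bigr).\tag{2}$$

The finite type hypothesis is used once, in the form
$$|\gamma-a/q|\gg q^{-\tau}\qquad(a\in\mathbb Z,\ q\in\mathbb N).\tag{3}$$
To check (3) we may assume $\gamma/2\le a/q\le1$, and then $|\gamma-a/q|=(\gamma a/q)\,|\alpha-q/a|\gg a^{-\tau}\ge q^{-\tau}$.

## 3. Rotating the generating function

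Let $X\ge2$, $L=\log X$ and $\rho=1-1/X$, so that $\rho^N\ge1/4$ for $N\le X$. From now on $z$ lies on the circle $|z|=\rho$, and $\oint$ denotes the mean value over this circle. For $f(z)=\sum_{n\ge1}\Lambda(n)z^n$, Parseval's identity and $\Lambda(n)\le\log n$ give
$$\oint|f|^2=\sum_n\Lambda(n)^2\rho^{2n}\ll XL^2.\tag{4}$$

**Lemma 2.** *Let $k\in\mathbb N$ and $\zeta=e(k\gamma)$. Uniformly in $k$ and $z$,*
$$|f(z)f(\zeta z)|\ll k^{1/6}X^2L^{-A}.$$

*Proof.* For a root of unity $\omega$ of exact order $q$, put $c_\omega=\mu(q)/\varphi(q)^3$. The usual series for $\mathfrak S_3$, whose Euler product is given in §1, is
$$\mathfrak S_3(n)=\sum_\omega c_\omega\omega^n.$$
It converges absolutely. Indeed, since $\varphi(q)\gg q^{4/5}$,
$$\sum_\omega|c_\omega|\,q^{1/2}\le\sum_{q\ge1} \frac{q^{1/2}}{\varphi(q)^{2}}<\infty.\tag{5}$$

The coefficient of $z^n$ in $f^3$ is $R_3(n)$. Applying (V), and considering $n\le\sqrt X$ and $n>\sqrt X$ separately, we find
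$$R_3(n)=\binom{n+2}{2}\sum_\omega c_\omega\omega^n+O(X+n^2L^{-A})\qquad(n\ge0).$$
Multiply by $z^n$ and sum over $n$ to obtain
$$f(z)^3=\sum_\omega\frac{c_\omega}{(1-\omega z)^3}+O(X^3L^{-A}).\tag{6}$$
Since $|1-\omega z|\ge1/X$, the series is $O(X^3)$. In particular $f(z)\ll X$. Multiplying (6) by the same formula at $\zeta z$ gives
$$|f(z)f(\zeta z)|^3\le\sum_{\omega,\omega'}\frac{|c_\omega c_{\omega'}|}{|1-\omega z|^3\,|1-\omega'\zeta z|^3}+O(X^6L^{-A}).\tag{7}$$

Let $\omega,\omega'$ have orders $q,q'$. Both $|1-\omega z|$ and $|1-\omega'\zeta z|$ are at least $1/X$. By the triangle inequality and (3), the larger of them is also at least
$$\frac\rho2\,|\omega-\omega'\zeta|\gg\min_{a\in\mathbb Z}\Bigl|k\gamma-\frac a{qq'}\Bigr|\gg(kqq')^{-\tau}.$$
Put $\varepsilon=1/(6\tau)$. Taking the geometric mean of these two lower bounds with weights $1-\varepsilon$ and $\varepsilon$, we see that the larger distance is $\gg X^{\varepsilon-1}(kqq')^{-1/6}$. So the double sum in (7) is
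$$\ll X^{6-3\varepsilon}\sum_{\omega,\omega'}|c_\omega c_{\omega'}|\,(kqq')^{1/2}\ll k^{1/2}X^{6-3\varepsilon}$$
by (5). Now take cube roots. ∎

## 4. Goldbach partitions are equidistributed

Let $\nu_N$ be the measure on $\mathbb T$ that places mass $\Lambda(a)\Lambda(N-a)$ at $\gamma a$ for each $1\le a<N$. Its total mass is $R_2(N)$. Put
$$\widehat\nu_N(k)=\int e(kx)\,d\nu_N(x),\qquad D_N=\sup_I\bigl|\nu_N(I)-R_2(N)\,|I|\bigr|,$$
where $I$ runs over all arcs, with or without their endpoints.

We need LeVeque's inequality [9] in weighted form, and we include its proof.

**Lemma 3.** $\displaystyle D_N^3\le4R_2(N)\sum_{k\ge1}k^{-2}\,|\widehat\nu_N(k)|^2.$

*Proof.* Write $R=R_2(N)$, which we may assume is positive. Let
$$F(t)=\int\bigl(\{x-t\}-\tfrac12\bigr)\,d\nu_N(x).$$
Then $|F|\le R/2$, and for $s\le t\le s+1$,
$$F(t)-F(s)=\nu_N([s,t))-R\,(t-s).$$
This gives $D_N\le2\sup|F|$, because every arc is a limit of arcs $[s,t)$.

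It also shows that $F$ decreases at rate at most $R$. So if $|F(s)|=h$, then $|F|\ge h/2$ on an interval of length $h/(2R)$ on one side of $s$. Hence $h^3\le8R\int_0^1F^2$. By Parseval's identity and the Fourier series of $\{x\}-\frac12$,
$$D_N^3\le64R\int_0^1F^2=\frac{32R}{\pi^2}\sum_{k\ge1}\frac{|\widehat\nu_N(k)|^2}{k^2}.\qquad∎$$

**Proposition 4.** $\displaystyle\sum_{N\le X}D_N\ll X^2L^{-A}.$

*Proof.* The number $\widehat\nu_N(k)$ is the coefficient of $z^N$ in $f(z)f(e(k\gamma)z)$. Also $\sum_{N\le X}R_2(N)\le4f(\rho)^2\ll X^2$. Lemma 3, Hölder's inequality and Parseval's identity therefore give
$$\begin{aligned}\Bigl(\sum_{N\le X}D_N\Bigr)^3&\le4X\Bigl(\sum_{N\le X}R_2(N)\Bigr)\sum_{k\ge1}\frac1{k^2}\sum_{N\le X}|\widehat\nu_N(k)|^2\\&\ll X^3\sum_{k\ge1}\frac1{k^2}\oint\bigl|f(z)f(e(k\gamma)z)\bigr|^2.\end{aligned}\tag{8}$$
By Lemma 2, the Cauchy–Schwarz inequality and (4), the last mean value is
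$$\ll k^{1/6}X^2L^{-A}\oint|f|^2\ll k^{1/6}X^3L^{2-A}.$$
The sum over $k$ converges, so the right side of (8) is $O(X^6L^{2-A})$. Since $A$ is arbitrary, the result follows. ∎

## 5. Proof of Theorem 1

Give each variable its own shift. For $t_1,\dots,t_\kappa\in\mathbb T$ put
$$G(N;t_1,\dots,t_\kappa)=\sum_{n_1+\dots+n_\kappa=N}\ \prod_{i=1}^\kappa\Lambda(n_i)\,\psi(\gamma n_i+t_i).$$
Then $\mathcal G_\kappa(N)=G(N;\delta,\dots,\delta)$.

**Part (a) for $\kappa=2$.** We have $G(N;s,t)=\nu_N(J)$, where
$$J=\{x\in\mathbb T:\ \psi(x+s)\,\psi(\gamma N-x+t)=1\}.$$
The set $J$ is an intersection of two arcs, so it is a disjoint union of at most two arcs. Its length is $\psi^{(2)}(\gamma N+s+t)$. Hence, for all $s$ and $t$,
$$\bigl|G(N;s,t)-\psi^{(2)}(\gamma N+s+t)\,R_2(N)\bigr|\le2D_N.\tag{9}$$
The error in (1) is therefore at most
$$E_N=2D_N+|R_2(N)-\mathfrak S_2(N)N|,$$
which does not depend on $\beta$. By Proposition 4, (E) and the Cauchy–Schwarz inequality, $\sum_{N\le X}E_N\ll X^2L^{-3C}$.

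If $XL^{-C}<N\le X$ and $E_N>N(\log N)^{-C}$, then $E_N>XL^{-2C}$. There are only $O(XL^{-C})$ such $N$, as required.

**Part (a) for $\kappa\ge3$.** A *slide* replaces a pair $(t_i,t_\kappa)$ by $(t_i+u,\,t_\kappa-u)$, where $i<\kappa$ and $u\in\mathbb T$.

To bound its effect on $G$, fix the $\kappa-2$ variables $n_j$ with $j\ne i,\kappa$, and let $M$ be $N$ minus their sum. The remaining sum over $n_i,n_\kappa$ is $G(M;t_i,t_\kappa)$. The main term in (9) depends on the shifts only through their sum, so the slide changes $G(M;t_i,t_\kappa)$ by at most $4D_M$.

Each $M$ arises from at most $N^{\kappa-3}$ choices of the fixed variables, each of weight at most $(\log N)^{\kappa-2}$. By Proposition 4, a slide thus changes $G(N;t_1,\dots,t_\kappa)$ by at most
$$4N^{\kappa-3}(\log N)^{\kappa-2}\sum_{M\le N}D_M\ll N^{\kappa-1}(\log N)^{-A}.$$
After $\kappa-1$ slides we obtain, uniformly in $u_1,\dots,u_{\kappa-1}\in\mathbb T$,
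$$\mathcal G_\kappa(N)=G\bigl(N;\ \delta+u_1,\ \dots,\ \delta+u_{\kappa-1},\ \delta-u_1-\dots-u_{\kappa-1}\bigr)+O\Bigl(\frac{N^{\kappa-1}}{(\log N)^{A}}\Bigr).$$

Integrate over $u_1,\dots,u_{\kappa-1}$. By the definition of convolution, the product of the $\psi$'s integrates to $\psi^{(\kappa)}(\gamma N+\kappa\delta)$ for every tuple with $n_1+\dots+n_\kappa=N$. Thus
$$\mathcal G_\kappa(N)=\psi^{(\kappa)}(\gamma N+\kappa\delta)\,R_\kappa(N)+O\bigl(N^{\kappa-1}(\log N)^{-A}\bigr),$$
and (V) gives (1).

**Part (b).** Let $\kappa\ge2$. Since $\alpha$ is irrational, $\alpha\ne\kappa$.

Suppose $\alpha>\kappa$. If $N$ is a sum of $\kappa$ elements of $\mathcal B$, then $\gamma N+\kappa\delta$ lies in the arc $(0,\kappa\gamma]$. The multiples of $2\gamma$ are equidistributed modulo 1, so this fails for a proportion $1-\kappa\gamma>0$ of the integers $N\equiv\kappa\pmod2$.

Suppose $\alpha<\kappa$. The function $\psi^{(\kappa)}$ is the periodization of the $\kappa$-fold convolution of $1_{(0,\gamma]}$ on $\mathbb R$. That convolution is continuous and nonnegative, and it is positive on the interval $(0,\kappa\gamma)$, whose length exceeds 1. Hence $\min\psi^{(\kappa)}>0$.

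For $N\equiv\kappa\pmod 2$, the factor of $\mathfrak S_\kappa(N)$ at $p=2$ equals 2, and every other factor is at least $1-(p-1)^{-2}$. So the main term in (1) is $\gg N^{\kappa-1}$. By (2), every large such $N$ satisfying (1) is a sum of $\kappa$ primes from $\mathcal B$. Part (a) now completes the proof. ∎

## 6. Complement: arbitrary irrational $\alpha$

This section is not needed for Theorem 1. In [1, §7] it is asked whether the results extend to $\alpha$ of infinite type with a weaker error term. Kumchev [8, §5] notes that his method reaches numbers of subexponential type. Formula (6) gives a short answer for all irrationals. I claim no priority for the statement, since qualitative results of this kind should also be accessible by transference methods such as those of [5].

**Theorem 5.** *Let $\alpha>1$ be any irrational number and let $\beta\in\mathbb R$. For $\kappa\ge3$, formula (1) holds with error $o(N^{\kappa-1})$. For $\kappa=2$, the absolute values of the errors for $N\le X$ sum to $o(X^2)$. Consequently Theorem 1(b) holds for every irrational $\alpha>1$.*

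*Proof.* Formulae (4)–(9) and the bound $f\ll X$ did not use finite type. We need two further estimates.

First fix $k\ge1$ and let $\zeta=e(k\gamma)$. Each term of the double sum in (7) is at most $|c_\omega c_{\omega'}|X^6$. Each term is also $o(X^6)$ uniformly in $z$, because $\omega\ne\omega'\zeta$. By dominated convergence,
$$\max_z|f(z)f(\zeta z)|=o(X^2).\tag{10}$$

Second, take $A=12$ in (6). At each $z$, either $|f|^3\le2\sum_\omega|c_\omega|\,|1-\omega z|^{-3}$ or $|f|\ll XL^{-4}$. Using the subadditivity of $x^{5/6}$ and $|1-\omega z|\ge1/X$, we get
$$|f|^{5/2}\ll X^{1/2}\sum_\omega\frac{|c_\omega|^{5/6}}{|1-\omega z|^{2}}+X^{1/2}L^{-2}|f|^2.$$
Here $\sum_\omega|c_\omega|^{5/6}\le\sum_q\varphi(q)^{-3/2}<\infty$, and $\oint|1-\omega z|^{-2}=(1-\rho^2)^{-1}\le X$. Together with (4), this gives the known bound (compare [3])
$$\oint|f|^{5/2}\ll X^{3/2}.\tag{11}$$

*The case $\kappa=2$.* By the Cauchy–Schwarz inequality,
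$$\oint|f(z)f(\zeta z)|^2\le\max_z|f(z)f(\zeta z)|^{3/4}\oint|f|^{5/2}.$$
By (10) and (11), this is $O(X^3)$ uniformly in $k$, and $o(X^3)$ for each fixed $k$. Dominated convergence in (8) gives $\sum_{N\le X}D_N=o(X^2)$. Now apply (9) and (E).

*The case $\kappa\ge3$.* We show that
$$\sum_{n_1+\dots+n_\kappa=N}\ \prod_{i=1}^\kappa\Lambda(n_i)\,g(\gamma n_i+\delta)=g^{(\kappa)}(\gamma N+\kappa\delta)\,R_\kappa(N)+o(N^{\kappa-1})\tag{12}$$
for $g=\psi$, where $g^{(\kappa)}$ denotes the $\kappa$-fold convolution.

First let $g$ be a trigonometric polynomial, and expand the product. The terms whose frequencies $k_1,\dots,k_\kappa$ are all equal give exactly the main term. Each other term is a constant times the coefficient of $z^N$ in $f_1\cdots f_\kappa$, where $f_i(z)=f(e(k_i\gamma)z)$ and, after relabelling, $k_1>k_2$. Take $X=N$. By Hölder's inequality, (10) and (11), that coefficient is
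$$\ll\oint|f_1\cdots f_\kappa|\ll N^{\kappa-3}\max_z|f_1f_2|^{1/4}\oint|f_1|^{3/4}|f_2|^{3/4}|f_3|=o(N^{\kappa-1}).$$

Since $R_\kappa(N)\ll N^{\kappa-1}$, uniform approximation extends (12) to continuous $g$. Finally, given $\eta>0$, choose continuous functions with $0\le g_-\le\psi\le g_+\le1$ and $\int(g_+-g_-)<\eta$. Their $\kappa$-fold convolutions are within $\kappa\eta$ of $\psi^{(\kappa)}$. The left side of (12) is monotone in $g\ge0$, so (12) holds for $\psi$. Now apply (V).

The proof of Theorem 1(b) works with these weaker error terms. For $\kappa=2$ and $\alpha<2$, each large unrepresented even $N\in(X/2,X]$ has error $\gg X$, so there are $o(X)$ such $N$. ∎
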